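\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\unit}{\mathbf{1}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fM}{\mathfrak{M}}

\begin{document}

\title[Preservers of operator commutativity]{Preservers of operator commutativity via three projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47B49, 17C65; Secondary 46L70, 16R60.}
\keywords{Preservers; operator commutativity; JBW$^*$-algebras; associating traces; Peirce decomposition.}

\begin{abstract}
Let $\fM$ and $\fJ$ be JBW$^*$-algebras without central summands of type $I_1$ or $I_2$. Escolano, Peralta and Villena showed that a linear bijection $\Phi:\fM\to\fJ$ which preserves operator commutativity in both directions has a unique expression
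$$\Phi(x)=z_0\circ J(x)+\beta(x),$$
where $z_0$ is central and invertible, $J$ is a Jordan isomorphism, and $\beta$ is linear and centre-valued. We give a short proof of this theorem, including its symmetric case, from the Peirce decomposition determined by three projections. The proof uses neither representations nor the theory of functional identities, and it does not distinguish special from exceptional algebras. It applies unchanged to JBW-algebras and to additive bijections.
\end{abstract}

\maketitle

\section{Introduction}

Compatibility of quantum observables is expressed by commutativity, and it is natural to ask how much of an algebra of observables this relation determines. For von Neumann algebras without summands of type $I_1$ or $I_2$, Bre\v{s}ar and Miers \cite{BM} proved that an additive bijection preserving commutativity in both directions is a Jordan isomorphism, up to an invertible central factor and a centre-valued summand. In a Jordan algebra the corresponding relation is \emph{operator commutativity}, meaning that the multiplication operators of the two elements commute. Its linear preservers were described for a class of prime Jordan algebras by Bre\v{s}ar, Eremita and Villena \cite{BEV}. Escolano, Peralta and Villena \cite[Theorem 8.6]{EPV} then obtained the description for JBW$^*$-algebras stated in the abstract.

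The proof in \cite{EPV} is long. The special part of the algebra is studied through factor representations, enveloping von Neumann algebras, linear identities in prime rings and Capelli polynomials. The exceptional part is represented as an algebra of continuous functions and handled with results of \cite{BCV,BEV}. Elementary operators assemble the local information, and an ultraproduct shows that the central factor is invertible. The recent paper \cite{BEPV} proves a theorem of the same kind, under weaker assumptions on the map, for associative Banach algebras. It applies the theory of functional identities in primitive quotients and assembles the results.

The purpose of this note is to prove the theorem of \cite{EPV} by a direct argument inside the algebra (Theorem~\ref{t:main} and Corollary~\ref{c:sym}). The same argument gives the version for JBW-algebras \cite[Theorem 8.9]{EPV}. The only results we quote are basic facts on Jordan algebras and the three textbook facts (F1)--(F3) below.

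The route is as follows. A projection splits the algebra into an even and an odd part, and in an identity between commutators of multiplication operators the even and odd terms can be separated. In Section~\ref{s:linear} this describes the associating linear maps. In Section~\ref{s:traces} it describes the associating traces, once the unit is written as a sum of three projections with central cover $\unit$. The point is that any two of the six Peirce spaces have the same parity for one of the three projections. In Section~\ref{s:preservers} we apply the description to both $\Phi$ and $\Phi^{-1}$. Comparing the two formulas shows at once that the central factor is invertible.

Several ideas are borrowed. The reduction of the preserver problem to traces, and the formula for the candidate isomorphism, come from Bre\v{s}ar \cite{B93} and are also used in \cite{BM,BEV,EPV}. The use of three orthogonal idempotents in such problems goes back to Martindale \cite{Mar}, and projections with central cover $\unit$ were used by Miers \cite{Mi}. In associative algebras, commuting maps and traces were computed from a block decomposition by Cheung \cite{Ch}, Benkovi\v{c} and Eremita \cite{BE}, and Xiao and Wei \cite{XW}. As in the last two papers, we apply the linear result to a corner in order to obtain the bilinear one. What this note adds is the parity argument, which needs no associative product, and the short deduction in Section~\ref{s:preservers}.

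\subsection{Background}
Our references are \cite{AS,HOS}. A JBW$^*$-algebra is the complexification of its self-adjoint part, which is a JBW-algebra \cite{Ed80}, and the facts recalled below pass from one to the other by complexification. Throughout, $\fJ$ is a JBW$^*$-algebra or a JBW-algebra, and ``linear'' refers to the complex or the real field accordingly. No map is assumed to be continuous.

Put $M_a(x)=a\circ x$ and
$$D(a,b)=M_aM_b-M_bM_a .$$
Each $D(a,b)$ is a derivation of $\fJ$. The elements $a$ and $b$ \emph{operator commute} if $D(a,b)=0$. In terms of the associator $[a,c,b]=(a\circ c)\circ b-a\circ(c\circ b)$, this reads $[a,\fJ,b]=0$. The Jordan identity says that $D(a^2,a)=0$.

The \emph{centre} $Z=Z(\fJ)$ consists of the elements which operator commute with all of $\fJ$. It is a commutative von Neumann algebra, or the self-adjoint part of one, so it has no non-zero nilpotent elements. For $z\in Z$ we write $za$ for $z\circ a$. The Jordan product and $D$ are $Z$-bilinear. We write
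$$a\equiv b\quad\hbox{when}\quad a-b\in Z .$$
The operator $D(a,b)$ depends only on the classes of $a$ and $b$ modulo $Z$.

\subsection{Operator commutativity and parity}
Let $e$ be a projection, and let $\fJ_k=\fJ_k(e)$ be the eigenspace of $M_e$ for the eigenvalue $k\in\{0,\frac12,1\}$. Put
$$\fJ^+=\fJ^+(e)=\fJ_1\oplus\fJ_0,\qquad \fJ^-=\fJ^-(e)=\fJ_{1/2}.$$
We recall the Peirce rules (see \cite[\S2.6]{HOS} and \cite[Chapter III]{Jac}). We have $\fJ=\fJ^+\oplus\fJ^-$, with $\fJ^\pm\circ\fJ^\pm\subseteq\fJ^+$ and $\fJ^+\circ\fJ^-\subseteq\fJ^-$. The \emph{corners} $\fJ_1$ and $\fJ_0$ are weak$^*$-closed subalgebras with units $e$ and $\unit-e$. They satisfy $\fJ_1\circ\fJ_0=0$ and $D(\fJ_1,\fJ_0)=0$. If $a$ and $b$ lie in the same corner and $y\in\fJ^-$, then
\begin{equation}\label{e:spec}
(a\circ b)\circ y=a\circ(b\circ y)+b\circ(a\circ y).
\end{equation}
The components of $a\in\fJ^+$ in the corners are denoted by $a_1$ and $a_0$.

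Call the elements of $\fJ^+$ \emph{even} and those of $\fJ^-$ \emph{odd}. Call an operator \emph{even} if it maps each $\fJ^\pm$ into $\fJ^\pm$, and \emph{odd} if it maps each $\fJ^\pm$ into $\fJ^\mp$. Only the zero operator is both. The operator $D(a,b)$ is even if $a$ and $b$ have the same parity, and odd if they have opposite parities. Moreover,
\begin{equation}\label{e:De}
D(e,a)=0\quad(a\in\fJ^+),\qquad D(e,y)(e)=-\tfrac14\,y\quad(y\in\fJ^-).
\end{equation}
Hence \emph{$D(e,x)$ is odd for every $x\in\fJ$, and it vanishes precisely when $x$ is even.}

\subsection{Some structure results}
A projection $p$ is \emph{full} if its central cover is $\unit$, that is, if $z\in Z$ and $zp=0$ force $z=0$. We say that $e$ is \emph{splitting} if both $e$ and $\unit-e$ are full. We need the following facts.
\begin{enumerate}[(F1)]
\item Every weak$^*$-closed self-adjoint ideal of $\fJ$ equals $p\fJ$ for a central projection $p$ \cite[Proposition 4.3.6]{HOS}.
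\item For every projection $p$, the centre of $\fJ_1(p)$ is $Zp$ (\cite{Ed79}, \cite[Proposition 5.2.17]{HOS}).
\item $\fJ$ is an $\ell_\infty$-sum of algebras, each of which is of type $I_n$ with $n$ finite, or of type $I_\infty$, or without type $I$ part. In the first case the unit is a sum of $n$ orthogonal full abelian projections. In the other two it is a sum of four orthogonal projections which are pairwise exchanged by symmetries, and hence full. See \cite[5.1.5, 5.2.15, 5.3.3 and 5.3.5]{HOS} and \cite[Proposition 3.24]{AS}.
\end{enumerate}

Group the projections in each summand of (F3) into two or three non-empty classes, and add over the summands. This shows that $\fJ$ has a splitting projection if it has no summand of type $I_1$. If it has no summand of type $I_1$ or $I_2$, it has a \emph{frame}, by which we mean three orthogonal full projections $e_1,e_2,e_3$ with sum $\unit$.

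Each member of a frame is splitting. For $z,z_1,z_2,z_3\in Z$, fullness gives
\begin{equation}\label{e:indep}
z_1e_1+z_2e_2+z_3e_3\equiv0\iff z_1=z_2=z_3 ,
\end{equation}
and likewise $ze\equiv0\iff z=0$ for every splitting projection $e$.

\begin{lemma}\label{l:commutants}
Let $e$ be a splitting projection in $\fJ$.
\begin{enumerate}[\rm(i)]
\item If $a$ lies in one of the corners and $a\circ\fJ^-=0$, then $a=0$.
\item If $D(a,\fJ^+)=0$, then $a\in Z+Ze$.
\item If $a$ is even and $D(a,\fJ^-)=0$, then $a\in Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set $\{a\in\fJ_1: a\circ\fJ^-=0\}$ is weak$^*$-closed and self-adjoint. It annihilates $\fJ_0$ and $\fJ^-$, so it is an ideal of $\fJ$ by \eqref{e:spec}. By (F1) it equals $p\fJ$ for a central projection $p\le e$, and $p=0$ because $\unit-e$ is full. The other corner is treated in the same way.

(ii) Since $D(a,e)=0$, the element $a$ is even. Its components are central in the corners, so $a\in Ze+Z(\unit-e)$ by (F2).

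(iii) For odd $y$ we have $0=D(a,y)(e)=\frac12(a_0-a_1)\circ y$. Thus $M_a=2M_{a_0}=2M_{a_1}$ on $\fJ^-$. Let $b$ lie in a corner. Then $M_b$ commutes with $M_{a_0}$ or with $M_{a_1}$, so the derivation $\delta=D(a,b)$ vanishes on $\fJ^-$. If $c$ lies in a corner, then so does $\delta(c)$, and
$$\delta(c)\circ y=\delta(c\circ y)-c\circ\delta(y)=0\qquad(y\in\fJ^-).$$
By (i), $\delta(c)=0$. Hence $\delta=0$, and $a$ operator commutes with $\fJ^+$ as well as with $\fJ^-$.
\end{proof}

\section{Associating linear maps}\label{s:linear}

A map $F:\fJ\to\fJ$ is \emph{associating} if $D(F(x),x)=0$ for all $x$. The \emph{trace} of a symmetric bilinear map $B:\fJ\times\fJ\to\fJ$ is the map $x\mapsto B(x,x)$.

Let $F$ be associating, and either linear or the trace of some $B$. Put $F'(x,y)=F(y)$ in the first case and $F'(x,y)=2B(x,y)$ in the second. The coefficient of $t$ in $D(F(x+ty),x+ty)=0$, where $t\in\mathbb Q$, gives
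\begin{equation}\label{e:pol}
D(F(x),y)=D(x,F'(x,y))\qquad(x,y\in\fJ).
\end{equation}
The next lemma covers both cases.

\begin{lemma}\label{l:parity}
Let $F$ be an associating linear map or an associating trace on $\fJ$, and let $e$ be a splitting projection.
\begin{enumerate}[\rm(i)]
\item $F(e)\in Z+Ze$.
\item If all values of $F$ are even, then $F(x)\in Z$ whenever $x$ is even or odd.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The element $F(e)$ is even, as it operator commutes with $e$. In \eqref{e:pol} take $x=e$ and $y$ even. The left side is even and the right side is odd, so both vanish. Now apply Lemma~\ref{l:commutants}(ii).

(ii) The values of $F'$ are even too. If $x$ and $y$ have opposite parities, so do the two sides of \eqref{e:pol}, and hence $D(F(x),y)=0$. By Lemma~\ref{l:commutants},
$$F(\fJ^+)\subseteq Z\quad\hbox{and}\quad F(\fJ^-)\subseteq Z+Ze .$$
Fix an odd $x$ and write $F(x)\equiv ce$ with $c\in Z$. From $D(F(x),x)=0$ and \eqref{e:De} we get $cx=0$. Let $y$ be odd. The element $F'(x,y)$ is $F(y)$ or $F(x+y)-F(x)-F(y)$, so $F'(x,y)\equiv de$ for some $d\in Z$. Evaluating \eqref{e:pol} at $e$ gives $cy=-dx$, whence $c^2y=0$. Thus $(c^2e)\circ\fJ^-=0$, and $c^2e=0$ by Lemma~\ref{l:commutants}(i). It follows that $c^2=0$, and so $c=0$.
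\end{proof}

The following result recovers \cite[Theorems 6.6 and 6.7]{EPV}.

\begin{theorem}\label{t:linear}
Suppose that $\fJ$ has a splitting projection $e$, and let $T:\fJ\to\fJ$ be linear and associating. Then there is a unique $\gamma\in Z$ such that $T(x)\equiv\gamma x$ for all $x\in\fJ$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:parity}(i), $T(e)\equiv\gamma e$ for a unique $\gamma\in Z$. The map $F(x)=T(x)-\gamma x$ is linear and associating, and $F(e)\in Z$. By \eqref{e:pol}, $D(e,F(y))=0$ for all $y$, so the values of $F$ are even. Lemma~\ref{l:parity}(ii) and linearity give $F(\fJ)\subseteq Z$.
\end{proof}

\section{Associating traces}\label{s:traces}

In this section $B:\fJ\times\fJ\to\fJ$ is a symmetric bilinear map with associating trace. Full polarization gives
\begin{equation}\label{e:cyclic}
D(B(w,x),y)+D(B(w,y),x)=D(w,B(x,y))\qquad(w,x,y\in\fJ).
\end{equation}
We first see what a single projection reveals about $B$.

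\begin{lemma}\label{l:one}
Let $e$ be a splitting projection. There is $\theta\in Z$ with the following properties.
\begin{enumerate}[\rm(i)]
\item $B(e,e)\equiv2\theta e$, and $B(e,x)-\theta x$ is even for every $x\in\fJ$.
\item $B(e,x)-\theta x\in Z+Ze$ for $x\in\fJ^-$.
\item $B(e,x)\in\fJ_1+Z$ for $x\in\fJ_1$.
\item If the algebra $\fJ_0$ has a splitting projection, there is $\alpha\in Z$ such that $B(e,x)-\alpha x\in Z+Ze$ for $x\in\fJ_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{l:parity}(i) gives $\theta\in Z$ with $B(e,e)\equiv2\theta e$. Put $S(x)=B(e,x)-\theta x$. By \eqref{e:pol}, $2\theta D(e,x)=2D(e,B(e,x))$, that is, $D(e,S(x))=0$. This proves (i).

Taking $w=e$ in \eqref{e:cyclic}, and using that $D$ is antisymmetric, we see that
\begin{equation}\label{e:odd}
D(S(x),y)+D(S(y),x)\quad\hbox{is odd for all }x,y\in\fJ .
\end{equation}
If $x$ is odd and $y$ is even, the first summand is even and the second is odd, so the first vanishes. Lemma~\ref{l:commutants}(ii) now gives (ii).

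If $x$ and $y$ are even, both summands in \eqref{e:odd} are even, and therefore
\begin{equation}\label{e:even}
D(S(x),y)=D(x,S(y))\qquad(x,y\in\fJ^+).
\end{equation}
Let $x\in\fJ_1$ and $y\in\fJ_0$. The left side of \eqref{e:even} vanishes on $\fJ_1$ and the right side vanishes on $\fJ_0$, so both sides vanish on both corners. This means that $S(x)_0$ is central in $\fJ_0$ and $S(y)_1$ is central in $\fJ_1$. By (F2),
$$S(x)_0\in Z(\unit-e)\quad(x\in\fJ_1),\qquad S(y)_1\in Ze\quad(y\in\fJ_0).$$
The first relation gives (iii). Finally, \eqref{e:even} shows that $y\mapsto S(y)_0$ is an associating linear map on $\fJ_0$. Under the hypothesis of (iv), Theorem~\ref{t:linear} and (F2) provide $\gamma\in Z$ with $S(y)_0-\gamma y\in Z(\unit-e)$ for all $y\in\fJ_0$. Together with the second relation, this gives (iv) with $\alpha=\theta+\gamma$.
\end{proof}

A frame $e_1,e_2,e_3$ determines the Peirce decomposition $\fJ=\bigoplus_{i\le j}\fJ_{ij}$, in which $M_{e_l}$ acts on $\fJ_{ij}=\fJ_{ji}$ as the scalar $\frac12(\delta_{il}+\delta_{jl})$. Below, $\{i,j,k\}$ always stands for $\{1,2,3\}$. Thus
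$$\fJ_1(e_i)=\fJ_{ii},\qquad \fJ^-(e_i)=\fJ_{ij}\oplus\fJ_{ik},\qquad \fJ_0(e_i)=\fJ_{jj}\oplus\fJ_{jk}\oplus\fJ_{kk}.$$
The six Peirce spaces are $Z$-modules, and $Z\subseteq\fJ_{11}\oplus\fJ_{22}\oplus\fJ_{33}$.

\begin{theorem}\label{t:trace}
Suppose that $\fJ$ has no central summand of type $I_1$ or $I_2$, and let $B$ be a symmetric bilinear map on $\fJ$ with associating trace. Then there are a unique $\lambda\in Z$ and a unique linear map $\mu:\fJ\to Z$ such that
\begin{equation}\label{e:standard}
B(x,y)\equiv\lambda(x\circ y)+\mu(x)y+\mu(y)x\qquad(x,y\in\fJ).
\end{equation}
\end{theorem}

\begin{proof}
Fix a frame $e_1,e_2,e_3$.\smallskip

\noindent(1) \emph{Uniqueness.} Suppose that the right side of \eqref{e:standard} is always central. By \eqref{e:indep}, the pair $(e_1,e_2)$ gives $\mu(e_1)=0$. The pair $(e_1,e_1)$ then gives $\lambda=0$, and the pair $(x,e_1)$ gives $\mu(x)=0$.\smallskip

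\noindent(2) \emph{Formula \eqref{e:standard} holds when one argument belongs to the frame.} By (F2), $e_j$ is splitting in $\fJ_0(e_i)$, so all of Lemma~\ref{l:one} applies to $e_i$. We obtain $\alpha_i,\theta_i\in Z$ with $B(e_i,e_i)\equiv2\theta_ie_i$ and
$$B(e_i,x)\equiv\begin{cases}\alpha_ix+\mu_i(x)e_i&(x\in\fJ_0(e_i)),\\ \theta_ix+\mu_i(x)e_i&(x\in\fJ^-(e_i)).\end{cases}$$
The coefficient $\mu_i(x)\in Z$ is unique, and hence linear in $x$ on each of these two spaces. Taking $w=\unit$ and $y=x$ in \eqref{e:cyclic} shows that $B(\unit,\cdot)$ is associating. By Theorem~\ref{t:linear} there is $\gamma\in Z$ with
\begin{equation}\label{e:sum}
B(e_1,x)+B(e_2,x)+B(e_3,x)\equiv\gamma x\qquad(x\in\fJ).
\end{equation}
Put $\lambda=\gamma-\alpha_1-\alpha_2-\alpha_3$.

For $x\in\fJ_{ij}$, the diagonal part of \eqref{e:sum} reads $\sum_l\mu_l(x)e_l\equiv0$. So the three coefficients $\mu_l(x)$ have a common value, which we call $\mu(x)$.

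For $x\in\fJ_{ii}$, \eqref{e:sum} reads
$$B(e_i,x)\equiv(\lambda+\alpha_i)x-\mu_j(x)e_j-\mu_k(x)e_k .$$
The left side lies in $\fJ_{ii}+Z$ by Lemma~\ref{l:one}(iii). As $e_j$ and $e_k$ are full, $\mu_j(x)$ and $\mu_k(x)$ have a common value, which we again call $\mu(x)$. Then
\begin{equation}\label{e:diag}
B(e_i,x)\equiv(\lambda+\alpha_i)x+\mu(x)e_i\qquad(x\in\fJ_{ii}).
\end{equation}

Extend $\mu$ linearly to $\fJ$. The symmetry of $B$ gives
$$\alpha_ie_j+\mu(e_j)e_i\equiv B(e_i,e_j)\equiv\alpha_je_i+\mu(e_i)e_j ,$$
so $\alpha_i=\mu(e_i)$ by \eqref{e:indep}. Taking $x=e_i$ in \eqref{e:diag} now gives $\theta_i=\frac12\lambda+\mu(e_i)$. The three formulas for $B(e_i,\cdot)$, on $\fJ_0(e_i)$, $\fJ^-(e_i)$ and $\fJ_1(e_i)$, therefore combine into
$$B(e_i,x)\equiv\lambda(e_i\circ x)+\mu(e_i)x+\mu(x)e_i\qquad(x\in\fJ).$$

\noindent(3) \emph{Formula \eqref{e:standard} holds in general.} The symmetric bilinear map
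$$C(x,y)=B(x,y)-\lambda(x\circ y)-\mu(x)y-\mu(y)x$$
has associating trace, and $C(e_i,\fJ)\subseteq Z$ by step (2). Identity \eqref{e:cyclic} for $C$, with $w=e_i$, shows that all values of $C$ are even with respect to $e_i$. By Lemma~\ref{l:parity}(ii) and polarization, $C(x,y)\in Z$ whenever $x$ and $y$ have the same parity with respect to some $e_i$.

Any two Peirce spaces do have the same parity for some $e_i$. Indeed, $\fJ_{ij}$ and $\fJ_{ik}$ are both odd for $e_i$. Every other pair involves at most one off-diagonal space, so it lies in some $\fJ^+(e_i)=\fJ_{11}\oplus\fJ_{22}\oplus\fJ_{33}\oplus\fJ_{jk}$. Hence $C$ is centre-valued.
\end{proof}

\begin{remark}\label{r:spin}
In \cite[Theorem 7.5]{EPV} the form \eqref{e:standard} is obtained with summands of type $I_2$ allowed. We shall not need this, but it follows from the same lemmas.

Let $\fJ$ be of type $I_2$. By (F2) and (F3) there is a splitting projection $e$ with $\fJ^+=Z+Ze$. Lemma~\ref{l:one}(i) gives $B(e,x)\equiv\theta x+\mu(x)e$, where $\mu:\fJ\to Z$ is linear and $\mu(e)=\theta$. Define $C$ as above, with $\lambda=0$. Then $C(e,\fJ)\subseteq Z$, so the values of $C$ are even, and $C(\fJ^-,\fJ^-)\subseteq Z$ by Lemma~\ref{l:parity}(ii). For even $x$ we have $2D(C(x,y),y)=D(x,C(y,y))=0$, so the same lemma applies to the linear map $C(x,\cdot)$. Hence $C$ is centre-valued.

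Now assume only that $\fJ$ has no summand of type $I_1$. Let $p\fJ$ be either the type $I_2$ summand or its complement, and let $x\in p\fJ$ and $y\in(\unit-p)\fJ$. Since $pB(x+ty,x+ty)$ operator commutes with $x$ for all $t$, so do $pB(x,x)$, $pB(x,y)$ and $pB(y,y)$. The first term has the required form by the cases already settled, and the third is central. By Theorem~\ref{t:linear}, the second is congruent to $\gamma(y)x$, where $\gamma(y)\in Zp$ is unique and hence linear in $y$. Adding over the two choices of $p$ gives \eqref{e:standard}.
\end{remark}

\section{Applications to preservers of operator commutativity}\label{s:preservers}

We now prove the theorem of Escolano, Peralta and Villena, in its complex and real forms together.

\begin{theorem}\label{t:main}
Let $\fM$ and $\fJ$ be two JBW$^*$-algebras, or two JBW-algebras, without central summands of type $I_1$ or $I_2$. Let $\Phi:\fM\to\fJ$ be a linear bijection such that
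$$[x,\fM,y]=0\iff[\Phi(x),\fJ,\Phi(y)]=0\qquad(x,y\in\fM).$$
Then there are an invertible $z_0\in Z(\fJ)$, a Jordan isomorphism $J:\fM\to\fJ$ and a linear map $\beta:\fM\to Z(\fJ)$ with
$$\Phi(x)=z_0\circ J(x)+\beta(x)\qquad(x\in\fM).$$
The triple $(z_0,J,\beta)$ is unique.
\end{theorem}

\begin{proof}
We use $\equiv$ for congruence modulo the centre in either algebra. The hypothesis gives $\Phi(Z(\fM))=Z(\fJ)$, so $\Phi$ and $\Phi^{-1}$ respect $\equiv$. Fix a frame $e_1,e_2,e_3$ in $\fJ$.\smallskip

\noindent(1) \emph{Definition of $J$.} Since $x^2$ operator commutes with $x$, the symmetric bilinear map $B(a,b)=\Phi(\Phi^{-1}(a)\circ\Phi^{-1}(b))$ on $\fJ$ has associating trace. By Theorem~\ref{t:trace} there are a unique $\lambda\in Z(\fJ)$ and a unique linear map $\rho=\mu\Phi:\fM\to Z(\fJ)$ such that
\begin{equation}\label{e:Phi}
\Phi(x\circ y)\equiv\lambda\,\Phi(x)\circ\Phi(y)+\rho(x)\Phi(y)+\rho(y)\Phi(x)\qquad(x,y\in\fM).
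\end{equation}
Define $J(x)=\lambda\Phi(x)+\rho(x)$. Multiplying \eqref{e:Phi} by $\lambda$, we find that
$$\varepsilon(x,y):=J(x\circ y)-J(x)\circ J(y)\in Z(\fJ).$$
For $z\in Z(\fM)$ the element $J(z)$ is central, and \eqref{e:Phi} gives
\begin{equation}\label{e:centre}
\Phi(zy)\equiv J(z)\Phi(y)\qquad(y\in\fM).
\end{equation}
Let $\lambda'$, $\rho'$ and $J'$ be obtained in the same way from $\Phi^{-1}$.\smallskip

\noindent(2) \emph{The element $\lambda$ is invertible.} Put $u=e_1-e_2$ and $x=\Phi^{-1}(u)$. Formula \eqref{e:Phi} for $\Phi^{-1}$ gives $\Phi^{-1}(u^2)\equiv\lambda'x^2+2\rho'(u)x$. Apply $\Phi$, and use \eqref{e:centre} and then \eqref{e:Phi}. For some $d\in Z(\fJ)$ we get
$$u^2\equiv J(\lambda')\Phi(x^2)+2J(\rho'(u))u\equiv J(\lambda')\lambda\,u^2+du .$$
With $c=J(\lambda')\lambda-\unit$, this says that $(c+d)e_1+(c-d)e_2\equiv0$. By \eqref{e:indep}, $c=0$. Thus $J(\lambda')\lambda=\unit$, and by symmetry $J'(\lambda)\lambda'=\unit$.\smallskip

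\noindent(3) \emph{The map $J$ is a Jordan homomorphism.} For all $x,y,w\in\fM$,
$$J((x\circ y)\circ w)\equiv J(x\circ y)\circ J(w)=(J(x)\circ J(y))\circ J(w)+\varepsilon(x,y)J(w).$$
Suppose that $x$ and $w$ operator commute. Then so do $J(x)$ and $J(w)$. Exchanging $x$ and $w$ therefore changes neither the left side nor the first term on the right, so $\varepsilon(x,y)J(w)\equiv\varepsilon(w,y)J(x)$. Dividing by $\lambda$, we obtain
\begin{equation}\label{e:eps}
\varepsilon(x,y)\Phi(w)\equiv\varepsilon(w,y)\Phi(x)\qquad(y\in\fM).
\end{equation}
Put $x_i=\Phi^{-1}(e_i)$. For $x=x_i$ and $w=x_j$, \eqref{e:eps} and \eqref{e:indep} give $\varepsilon(x_i,y)=0$. Next take $x=x_i$ and any $w\in\Phi^{-1}(\fJ^+(e_i))$. Then \eqref{e:eps} becomes $\varepsilon(w,y)e_i\equiv0$, so $\varepsilon(w,y)=0$. The three spaces $\fJ^+(e_i)$ together span $\fJ$, and hence $\varepsilon=0$. By symmetry, $J'$ is also a Jordan homomorphism.\smallskip

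\noindent(4) \emph{The map $J$ is bijective.} By \eqref{e:centre} for $\Phi^{-1}$ and step (2),
$$J'J(x)\equiv\lambda'\Phi^{-1}(\lambda\Phi(x))\equiv\lambda'J'(\lambda)x=x .$$
So $J'J(x)=x+\kappa(x)$, where $\kappa:\fM\to Z(\fM)$ is linear. As $J'J$ is multiplicative, $\kappa(x)y+\kappa(y)x\equiv0$ for all $x,y\in\fM$. The uniqueness in Theorem~\ref{t:trace} gives $\kappa=0$. Thus $J'J$ is the identity, and by symmetry so is $JJ'$. The required decomposition holds with $z_0=\lambda^{-1}$ and $\beta=-\lambda^{-1}\rho$.\smallskip

\noindent(5) \emph{Uniqueness.} Let $\Phi=z_1J_1+\beta_1$ be another such decomposition. Then $J_1=\lambda_1\Phi+\rho_1$, where $\lambda_1=z_1^{-1}$ and $\rho_1=-z_1^{-1}\beta_1$. Expanding $J_1(x\circ y)=J_1(x)\circ J_1(y)$ and dividing by $\lambda_1$ shows that the pair $(\lambda_1,\rho_1)$ satisfies \eqref{e:Phi}. Hence $\lambda_1=\lambda$ and $\rho_1=\rho$, and the two decompositions coincide.
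\end{proof}

For a map $F$ between JBW$^*$-algebras put $F^\sharp(x)=F(x^*)^*$, and call $F$ \emph{symmetric} if $F^\sharp=F$. As in \cite[Corollary 8.8]{EPV}, the symmetric case follows from uniqueness.

\begin{corollary}\label{c:sym}
In Theorem~\ref{t:main}, let $\fM$ and $\fJ$ be JBW$^*$-algebras and let $\Phi$ be symmetric. Then $z_0$ is self-adjoint, $J$ is a Jordan $^*$-isomorphism, and $\beta$ is symmetric.
\end{corollary}

\begin{proof}
The identity $\Phi=\Phi^\sharp=z_0^*J^\sharp+\beta^\sharp$ is a second decomposition of the kind in Theorem~\ref{t:main}. Hence $z_0^*=z_0$, $J^\sharp=J$ and $\beta^\sharp=\beta$.
\end{proof}

\begin{remark}
The proofs use only that the given maps are linear, or bilinear, over $\mathbb Q$. Theorems~\ref{t:linear}, \ref{t:trace} and \ref{t:main} therefore remain true with ``additive'' and ``biadditive'' in place of ``linear'' and ``bilinear'' throughout, $J$ being then an isomorphism of Jordan rings. This is the Jordan counterpart of the additive form in which the theorem of \cite{BM} is stated.
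\end{remark}

\end{document}
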